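\documentclass[letterpaper,12pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Optimality Criterion\\ for Pure Options}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer who cannot use money may post a quantity of each good and let every
agent pick one. \citet{tokarski} characterizes when this pure option mechanism
maximizes welfare: a signed rent measure must, after a convex preprocessing step,
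admit a monotone transport within each choice region. I give a short,
self-contained proof under the same assumptions. Replacing one option by a cluster
of nearby bundles yields a first-order condition on its region and identifies the
supply costs. A minimax argument turns this condition into the transport. The proof
also shows that the transport need only set some of a type's values to zero.
\end{abstract}

\section{Introduction}

When goods are distributed without money, a natural procedure is to offer one
option for each good, with quantities chosen to clear the market. This \emph{pure
option mechanism} is the competitive equilibrium with equal incomes of the economy.
It need not maximize welfare, because an agent's willingness to accept a mixed
bundle may reveal that her need is high. Deciding when it does is a
multidimensional screening problem. The main theorem of \citet{tokarski} solves
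this problem for any number of goods, in terms of monotone transports of a signed
measure on the type space.

The hard direction is to construct the transports from optimality. The original
proof characterizes incentive compatibility by a family of inequalities and
establishes strong duality for them, using a lemma that repairs almost feasible
utility functions. It then relocates the dual measures to the individual choice
regions and applies Strassen's theorem. A separate argument differentiates
aggregate demand across moving boundaries to identify the multipliers on supply.

I replace these steps with two observations. First, the designer can swap one pure
option for a small cluster of nearby bundles. The result is again a menu, so
incentive compatibility is automatic, and to first order only the agents who chose
that option matter. This gives an inequality on each region separately. Clusters
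consisting of a single pure bundle identify the multipliers.

Second, the obstacle to using an arbitrary convex function as such a perturbation
is that its bundles may have negative entries. But deleting the negative entries of
a bundle has the same effect as letting the agent set her values for those goods to
zero. A minimax argument finds one random way of zeroing values that works for all
convex functions at once, and this is the required transport.

Section~\ref{sec:lit} credits earlier work, Section~\ref{sec:model} sets up the
model, and Section~\ref{sec:opt} states the theorem together with a refinement.
Section~\ref{sec:proof} proves both. Two routine calculations are in the appendix.

\section{Related literature}\label{sec:lit}

The model, the supply costs, the rent measure, and Theorem~\ref{thm:main} are due
to \citet{tokarski}, whose proof is the only earlier one I know. I assume none of
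that paper's results, but I keep its elementary parts: the integration by parts in
Lemma~\ref{lem:account}, the use of a supergradient as a multiplier, and the weak
duality argument for sufficiency. A monotone hull, of which \eqref{eq:hull} below
is an instance, appears there in the proof of the repair lemma.

Conditions stated region by region are familiar from multi-product monopoly. The
closest analogue of my intermediate condition \eqref{eq:local} is the Optimal Menu
Theorem of \citet[Theorem~3]{ddt}, which they derive from strong duality; see also
\citet{km}. Obtaining necessary conditions by perturbing a mechanism goes back at
least to \citet{rc} and \citet{mv}, and \citet{cg} develop this approach for the
prices of sets of bundles. Here there are no prices, and the perturbation splits an
option into several.

Finally, Lemma~\ref{lem:transport} is a version of the classical decomposition of
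the increasing convex order into a monotone shift and a mean-preserving spread
\citep{strassen,ms}; \citet{armbruster} gives a short separation argument for
Strassen's theorem. I prove the version I need directly, by the usual argument for
the minimax theorem \citep{fan}. The special form of the shift makes a coupling
theorem unnecessary.

\section{Model}\label{sec:model}

There are $N\ge2$ goods, with supplies $s\in\R^N_{++}$, and a unit mass of agents.
An agent's private value vector $V$ lies in a bounded set $\mathcal V\subset\R^N_+$
and is almost surely nonzero. An allocation rule is a measurable map
$y:\mathcal V\to\R^N_+$. It is \emph{incentive compatible} (IC) if
$v\cdot y(v)\ge v\cdot y(v')$ for all $v,v'\in\mathcal V$, and \emph{feasible} if
in addition $\E[y(V)]\le s$. It is \emph{optimal} if it maximizes welfare
$\E[V\cdot y(V)]$ among feasible rules.

\paragraph{Relative values.}
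Let $\Gamma:=\{\theta\in\R^N_+:\sum_j\theta_j=1\}$, and put
\[
\Theta:=\frac{V}{\sum_jV_j},\qquad
\lambda(\Theta):=\E\Big[\sum_jV_j\,\Big|\,\Theta\Big].
\]
The function $\lambda$ is nonnegative and bounded.\footnote{\citet{tokarski} passes
to rules $x$ defined on $\Gamma$, with welfare
$\int\lambda(\theta)\,\theta\cdot x(\theta)\,g(\theta)\,d\theta$. The proof below
reads the same in that formulation, with $x(\Theta)$ in place of $y(V)$.}
Boundaries, gradients, divergences, and outward unit normals $\nu$ are taken within
the hyperplane containing $\Gamma$. I write $d\theta$ and $d\sigma$ for Hausdorff
measure of dimensions $N-1$ and $N-2$.

\begin{assumption}\label{ass}
$\Theta$ has a density $g$ that is positive almost everywhere and belongs to the
Sobolev space $W^{1,2}$ on the interior of $\Gamma$.
\end{assumption}

In surface integrals, $g$ stands for its trace, which is nonnegative and
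square-integrable.

\paragraph{The pure option mechanism.}
Fix $q\in\R^N_{++}$, and let $y^*$ give each agent a favorite element of
$\{q_1e_1,\dots,q_Ne_N\}$. This is a \emph{pure option mechanism} if
$\E[y^*(V)]=s$, which I assume from now on.\footnote{Exactly one $q$ clears the
market \citep[Fact~1]{tokarski}. The proof works for any such $q$ and does not use
this fact.} The types who like option $i$ best form the polytope
\[
\Gamma_i:=\{\theta\in\Gamma:q_i\theta_i\ge q_k\theta_k\text{ for all }k\},
\]
on which $\theta_i$ is bounded away from zero. For $\theta,\theta'\in\Gamma_i$,
write $\theta'\succ_i\theta$ if $\theta'_k/\theta'_i\le\theta_k/\theta_i$ for all
$k\ne i$. This order is reflexive, and moving up in it means moving toward $e_i$.

\section{Optimality of the pure option mechanism}\label{sec:opt}

The theorem is stated in terms of three objects.

\paragraph{Supply costs.}
For $j\ne i$, let $\ell_{ij}:=\big(q_i^2+q_j^2-(q_i-q_j)^2/N\big)^{1/2}$ and
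\[
M_i:=\int_{\Gamma_i}g\,d\theta,\qquad
A_i:=\int_{\Gamma_i}\theta_i\lambda g\,d\theta,\qquad
T_{ij}:=\frac1{\ell_{ij}}\int_{\Gamma_i\cap\Gamma_j}\theta_ig\,d\sigma .
\]
Define the $N\times N$ matrix $J$ by
\begin{equation}\label{eq:J}
(Ja)_i:=M_ia_i+\sum_{j\ne i}T_{ij}(q_ia_i-q_ja_j),\qquad a\in\R^N.
\end{equation}
The \emph{supply costs} are $c:=J^{-1}A$.

\begin{fact}\label{fact:c}
$J$ is invertible and $c\ge0$.
\end{fact}

\paragraph{Rent measure.}
For any $a\in\R^N$, put $\bar a:=\sum_ja_j$ and $b_a(\theta):=a-\bar a\theta$. The
field $b_a$ is tangent to $\Gamma$. Define a finite signed measure on $\Gamma$ by
\begin{equation}\label{eq:kappa}
\kappa_a(B):=\int_B\big[(\lambda-\bar a)g+\dv(gb_a)\big]\,d\theta
-\int_{B\cap\partial\Gamma}g\,b_a\cdot\nu\,d\sigma .
\end{equation}
Let $\theta_*:=\theta_i$ on $\Gamma_i$, with ties broken measurably. The \emph{rent
measure} $\mu$ is given by $d\mu:=\theta_*\,d\kappa_c$, and $\mu_i$ denotes its
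restriction to $\Gamma_i$.

For $j\ne k$, the hyperplane $q_j\theta_j=q_k\theta_k$ passes through the interior
of $\Gamma$, so it meets $\partial\Gamma$ in a $\sigma$-null set. Hence \emph{ties
are $|\kappa_a|$-null for every $a$}. In particular, for continuous $U$,
\begin{equation}\label{eq:split}
\int_\Gamma\frac U{\theta_*}\,d\mu=\int_\Gamma U\,d\kappa_c
=\sum_i\int_{\Gamma_i}\frac U{\theta_i}\,d\mu_i .
\end{equation}

\paragraph{Monotone transport plan.}
A \emph{$\succ_i$-monotone transport plan} from $\rho$ to $\tau$ is a finite
nonnegative Borel measure on
$\{(\theta,\theta')\in\Gamma_i\times\Gamma_i:\theta'\succ_i\theta\}$ whose first
marginal is $\rho$ and whose second is $\tau$. Superscripts $+$ and $-$ denote the
positive and negative parts of a signed measure.

\begin{theorem}[\citealp{tokarski}, Theorem~1]\label{thm:main}
The rule $y^*$ is optimal if and only if there are finite signed Borel measures
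$\tilde\mu_i$ on $\Gamma_i$, for $i=1,\dots,N$, with the following two properties.
\begin{enumerate}
\item \textbf{Preprocessing.} All continuous convex $U:\Gamma\to\R_+$ satisfy
\[
\int_\Gamma\frac U{\theta_*}\,d\mu\le\sum_i\int_{\Gamma_i}\frac U{\theta_i}\,d\tilde\mu_i .
\]
\item \textbf{Regionwise transport.} Each $\tilde\mu_i$ admits a $\succ_i$-monotone
transport plan from $\tilde\mu_i^-$ to $\tilde\mu_i^+$.
\end{enumerate}
\end{theorem}

The proof gives slightly more. For a nonempty bounded set $X\subset\R^N$, let
\[
U_X(\theta):=\sup_{x\in X}\theta\cdot x ,
\]
a convex and Lipschitz function. Call $X$ an \emph{$i$-variation} if it is finite
and nonempty and $x_k\ge0$ for all $x\in X$ and $k\ne i$. For a set $S$ of goods
other than $i$, let $p_S:\Gamma_i\to\Gamma_i$ set the coordinates in $S$ to zero
and rescale the rest to sum to one.

\begin{corollary}\label{cor}
The rule $y^*$ is optimal if and only if, for every $i$,
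\begin{equation}\label{eq:local}
\int_{\Gamma_i}\frac{U_X}{\theta_i}\,d\mu_i\le0
\quad\text{for every $i$-variation }X. \tag{L}
\end{equation}
In that case the measures in Theorem~\ref{thm:main} can be chosen with
$\tilde\mu_i^-\le\mu_i^-$, and with plans that move each $\theta$ only to points of
the form $p_S(\theta)$.
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\paragraph{Menus and the Lagrangian.}
Say that $y$ \emph{chooses from} a bounded set $X\subset\R^N_+$ if $y(v)$ maximizes
$v\cdot x$ over $x\in X$ for every $v$. Such a rule is IC. Conversely, every IC
rule chooses from its own range. This range is bounded: by Assumption~\ref{ass}
some $v\in\mathcal V$ has all coordinates positive, and $v\cdot y(v')\le v\cdot y(v)$
for all $v'$. Write
\[
L_a(y):=\E[V\cdot y(V)]-a\cdot\E[y(V)]
\]
for welfare net of the cost of supply at prices $a$. Integration by parts, carried
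out in the appendix, gives the following identities.

\begin{lemma}\label{lem:account}
Let $a\in\R^N$.
\begin{enumerate}
\item[(i)] If $y$ chooses from $X$, then $L_a(y)=\int_\Gamma U_X\,d\kappa_a$.
\item[(ii)] For every $i$, $\int_{\Gamma_i}\theta_i\,d\kappa_a=(A-Ja)_i$.
\end{enumerate}
\end{lemma}

Below I abbreviate $u_X:=U_X/\theta_i$ when the region $\Gamma_i$ is fixed, so that
\begin{equation}\label{eq:ratio}
u_X(\theta)=\sup_{x\in X}\Big(x_i+\sum_{k\ne i}x_k\frac{\theta_k}{\theta_i}\Big).
\end{equation}

\paragraph{Sufficiency.}
Suppose the measures $\tilde\mu_i$ exist, with plans $\pi_i$. Let $y$ be feasible
and let $X\subset\R^N_+$ be its range. By \eqref{eq:ratio}, $u_X$ weakly decreases
as one moves up in the order $\succ_i$. Hence
\[
\int_{\Gamma_i}u_X\,d\tilde\mu_i=\int\big[u_X(\theta')-u_X(\theta)\big]\,d\pi_i(\theta,\theta')\le0
\qquad\text{for each }i.
\]
Lemma~\ref{lem:account}(i), \eqref{eq:split}, and preprocessing now give
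$L_c(y)\le0$. On the other hand, Lemma~\ref{lem:account} gives
$L_c(y^*)=\sum_iq_i(A-Jc)_i=0$. Since $c\ge0$,
\[
\E[V\cdot y(V)]\le c\cdot\E[y(V)]\le c\cdot s=\E[V\cdot y^*(V)].
\]
Thus $y^*$ is optimal.

\paragraph{Splitting one option.}
Necessity takes two lemmas. The first is a first-order condition.

\begin{lemma}\label{lem:split}
If $y^*$ is optimal, then \eqref{eq:local} holds for every $i$.
\end{lemma}

\begin{proof}
For $r\in\R^N_+$, let $P(r)$ be the supremum of welfare over IC rules with
$\E[y(V)]\le r$. It is finite because $\mathcal V$ is bounded, and concave because
convex combinations of IC rules are IC. So $P$ has a supergradient $a$ at the
interior point $s$. For any IC rule $y$, taking $r=\E[y(V)]$ gives
\begin{equation}\label{eq:lagr}
L_a(y)\le P(r)-a\cdot r\le P(s)-a\cdot s=L_a(y^*).
\end{equation}

Let $X$ be an $i$-variation. For small $\varepsilon\ge0$, the finite menu
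\[
X_\varepsilon:=\{q_ke_k:k\ne i\}\cup\{q_ie_i+\varepsilon x:x\in X\}
\]
lies in $\R^N_+$, and $y^*$ chooses from $X_0$. Apply \eqref{eq:lagr} to a rule
choosing from $X_\varepsilon$. By Lemma~\ref{lem:account}(i),
\[
\int_\Gamma\frac{U_{X_\varepsilon}-U_{X_0}}{\varepsilon}\,d\kappa_a\le0,
\qquad\text{where}\quad
U_{X_\varepsilon}=\max\Big\{q_i\theta_i+\varepsilon U_X,\ \max_{k\ne i}q_k\theta_k\Big\}.
\]
The integrand is bounded in absolute value by $\max_\Gamma|U_X|$. Away from ties,
it converges to $U_X\mathbf 1_{\Gamma_i}$ as $\varepsilon\downarrow0$. Since ties
are null, dominated convergence yields
\begin{equation}\label{eq:foc}
\int_{\Gamma_i}U_X\,d\kappa_a\le0 .
\end{equation}
Both $\{e_i\}$ and $\{-e_i\}$ are $i$-variations, so
$\int_{\Gamma_i}\theta_i\,d\kappa_a=0$ for every $i$. By
Lemma~\ref{lem:account}(ii), this says $Ja=A$. Therefore $a=c$, and \eqref{eq:foc}
is \eqref{eq:local}.
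\end{proof}

\paragraph{Constructing the transport.}
The second lemma works within a single region. The map $p_S$ sets the ratios
$\theta_k/\theta_i$ with $k\in S$ to zero and leaves the others unchanged. Thus
$p_S(\theta)\succ_i\theta$, the map $p_\varnothing$ is the identity, and every
other $p_S$ takes values in $\partial\Gamma$.

\begin{lemma}\label{lem:transport}
Fix $i$ and suppose \eqref{eq:local} holds. Then there is a finite signed measure
$\tilde\mu_i$ on $\Gamma_i$, with a $\succ_i$-monotone transport plan from
$\tilde\mu_i^-$ to $\tilde\mu_i^+$, such that
\begin{equation}\label{eq:pre}
\int_{\Gamma_i}\frac U{\theta_i}\,d\mu_i\le\int_{\Gamma_i}\frac U{\theta_i}\,d\tilde\mu_i
\quad\text{for every continuous convex }U:\Gamma\to\R .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of families $w=(w_S)_S$ of nonnegative functions in
$L^2(\mu_i^-)$ with $\sum_Sw_S=1$. Think of $w_S(\theta)$ as the probability of
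moving $\theta$ to $p_S(\theta)$. For a finite nonempty $X\subset\R^N$, with
entries of any sign, put
\[
\Phi(w,X):=\sum_S\int w_S\,(u_X\circ p_S)\,d\mu_i^--\int u_X\,d\mu_i^+ .
\]

\emph{Step 1: for each $X$, some $w$ has $\Phi(w,X)\ge0$.}
Let $\hat X$ be the $i$-variation obtained by replacing $x_k$ with $\max\{x_k,0\}$
for all $x\in X$ and $k\ne i$. Choosing $S$ amounts to choosing which terms to drop
from the sum in \eqref{eq:ratio}, and it is best to drop the negative ones. So
\begin{equation}\label{eq:hull}
\max_S\,u_X\circ p_S=u_{\hat X}\ge u_X .
\end{equation}
Fix an ordering of the sets $S$, and let $w$ put all weight at each $\theta$ on the
first maximizer. By \eqref{eq:hull} and \eqref{eq:local},
\[
\Phi(w,X)=\int u_{\hat X}\,d\mu_i^--\int u_X\,d\mu_i^+\ge-\int u_{\hat X}\,d\mu_i\ge0 .
\]

\emph{Step 2: one $w$ works for all $X$.}
The set $\mathcal W$ is closed, bounded, and convex in a Hilbert space, hence
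weakly compact, and $\Phi(\cdot,X)$ is affine and weakly continuous. It therefore
suffices to treat finitely many sets $X_1,\dots,X_m$. If no $w$ works for all of
them, the compact convex set $\{(\Phi(w,X_l))_{l\le m}:w\in\mathcal W\}$ misses
$\R^m_+$. Strict separation then gives $t\in\R^m_+$ with
$\sum_lt_l\Phi(w,X_l)<0$ for all $w$. But the Minkowski sum $X:=\sum_lt_lX_l$ has
$u_X=\sum_lt_lu_{X_l}$, so $\Phi(w,X)<0$ for all $w$. This contradicts Step~1.

\emph{Step 3: the measure $\tilde\mu_i$.}
Take $w$ from Step~2. Let $\pi_i$ be the sum, over nonempty $S$, of the images of
$w_S\mu_i^-$ under $\theta\mapsto(\theta,p_S(\theta))$. This is a
$\succ_i$-monotone plan. Its first marginal is $\rho:=(1-w_\varnothing)\mu_i^-$,
and its second marginal $\tau$ is carried by $\partial\Gamma$. Set
$\tilde\mu_i:=\tau-\rho$. Then
\[
0\le\Phi(w,X)=\int u_X\,d(\mu_i^--\rho+\tau-\mu_i^+)=\int u_X\,d(\tilde\mu_i-\mu_i),
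\]
which is \eqref{eq:pre} for $U=U_X$. A continuous convex $U$ is the supremum of its
affine minorants, and affine functions on $\Gamma$ have the form $\theta\cdot x$.
By compactness, $U$ is a uniform limit of functions $U_X$ with $X$ finite, so
\eqref{eq:pre} holds in general.

It remains to check that $\rho=\tilde\mu_i^-$ and $\tau=\tilde\mu_i^+$. On the
facet $\theta_k=0$, the quantity $-b_c\cdot\nu$ is a positive multiple of the $k$th
coordinate of $b_c$, which is $c_k\ge0$. By \eqref{eq:kappa}, $\mu$ is thus
nonnegative on $\partial\Gamma$. Hence $\rho\le\mu_i^-$ puts no mass on
$\partial\Gamma$, and $\rho$ and $\tau$ are mutually singular, as required.
\end{proof}

\paragraph{Necessity.}
If $y^*$ is optimal, Lemmas~\ref{lem:split} and~\ref{lem:transport} give measures
$\tilde\mu_i$ with the regionwise transport property. Summing \eqref{eq:pre} over
$i$ and using \eqref{eq:split} gives preprocessing. This proves
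Theorem~\ref{thm:main}.

We have shown that optimality implies \eqref{eq:local} for every $i$, that this
implies the two properties in the theorem, and that these imply optimality. The
measures and plans in Step~3 have the form claimed in Corollary~\ref{cor}, so the
corollary follows as well. \qed

\appendix

\section{Omitted proofs}

\subsection{Proof of Fact \ref{fact:c}}

We have $T_{ij}\ge0$ and $M_i=s_i/q_i>0$. Suppose $Ja\ge0$, and let $i$ minimize
$q_ia_i$. By \eqref{eq:J}, $M_ia_i\ge(Ja)_i\ge0$. So the smallest of the numbers
$q_ja_j$ is nonnegative, and $a\ge0$. If $Ja=0$, applying this to $a$ and $-a$
gives $a=0$. Thus $J$ is invertible, and $Jc=A\ge0$ gives $c\ge0$. \qed

\subsection{Proof of Lemma \ref{lem:account}}

I use the Gauss--Green formula \citep[Section~4.3]{eg}: if $D$ is a bounded
Lipschitz domain and $Z$ is a vector field with $W^{1,2}$ components, then
$\int_D\dv Z\,d\theta=\int_{\partial D}Z\cdot\nu\,d\sigma$. Take $D=\Gamma$ or
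$D=\Gamma_i$, and $Z=Ugb_a$ with $U$ Lipschitz. The part of the boundary integral
that lies on $\partial\Gamma$ cancels the last term of \eqref{eq:kappa}, leaving
\begin{equation}\label{eq:green}
\int_DU\,d\kappa_a=\int_D\big(\lambda U-\bar aU-b_a\cdot\nabla U\big)g\,d\theta
+\int_{\partial D\setminus\partial\Gamma}Ug\,b_a\cdot\nu\,d\sigma .
\end{equation}

(i) Take $D=\Gamma$ and $U=U_X$, so that the last term vanishes. Almost surely,
$\Theta$ is an interior point at which the convex function $U$ is differentiable.
With $x=y(V)$, the function $\theta\mapsto U(\theta)-\theta\cdot x$ is nonnegative
and vanishes at $\Theta$. Its derivative there in the direction $b_a(\Theta)$ is
therefore zero, and
\[
\bar aU(\Theta)+b_a(\Theta)\cdot\nabla U(\Theta)
=\bar a\,\Theta\cdot x+(a-\bar a\Theta)\cdot x=a\cdot y(V).
\]
Also, $\E[V\cdot y(V)]=\E[(\sum_jV_j)U(\Theta)]=\int_\Gamma\lambda Ug\,d\theta$.
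Hence the right side of \eqref{eq:green} is $L_a(y)$.

(ii) Take $D=\Gamma_i$ and $U=\theta_i$. Then $\bar aU+b_a\cdot\nabla U=a_i$, so
the first term on the right of \eqref{eq:green} is $A_i-M_ia_i$. Up to
$\sigma$-null sets, $\partial\Gamma_i\setminus\partial\Gamma$ is the disjoint union
of the facets $\Gamma_i\cap\Gamma_j$ with $j\ne i$. The orthogonal projection of
$q_je_j-q_ie_i$ onto $\{z:\sum_kz_k=0\}$ has length $\ell_{ij}$, so on such a facet
it equals $\ell_{ij}\nu$. Since $b_a$ is tangent and $q_j\theta_j=q_i\theta_i$
there,
\[
\ell_{ij}\,b_a\cdot\nu=(a-\bar a\theta)\cdot(q_je_j-q_ie_i)=q_ja_j-q_ia_i .
\]
The second term is thus $\sum_{j\ne i}T_{ij}(q_ja_j-q_ia_i)$. By \eqref{eq:J}, the
two terms add up to $(A-Ja)_i$. \qed

\end{document}
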